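\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\m{\mathfrak m}
\newcommand\sfM{\mathsf M}
\newcommand\sfZ{\mathsf Z}
\newcommand\ext{\mathcal Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Quot schemes on threefolds and transposed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a torsion free sheaf of homological dimension $\leq 1$ on a smooth projective threefold $X$. Gholampour and Kool showed that the generating functions of Euler characteristics of the Quot schemes of points of $\F$ and of $\ext^1(\F,\O_X)$ differ by a power of the MacMahon function. We give a short proof which needs no Hall algebras, stacks, or stable pairs.

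We deduce the formula from a symmetry between the cokernel of an arbitrary matrix over a local ring of $X$ and the cokernel of its transpose. This symmetry is proved one coefficient at a time, by computing the Euler characteristic of an incidence variety in two ways and dualizing a free resolution.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a smooth projective threefold over $\C$. To a coherent sheaf $\F$ on $X$ we attach the series
$$
\sfZ_X(\F) := \sum_{n=0}^{\infty} e\big(\Quot_X(\F,n)\big)\, q^n,
$$
where $\Quot_X(\F,n)$ parametrizes the 0-dimensional quotients of $\F$ of length $n$ and $e(\cdot)$ is the topological Euler characteristic. For $\F=\O_X$ these are the Hilbert schemes of points, and J.~Cheah's formula \cite{Che} expresses the series through the MacMahon function:
\begin{equation} \label{cheah}
\sfZ_X(\O_X) = \sfM(q)^{e(X)}, \qquad \sfM(q) := \prod_{n=1}^{\infty} (1-q^n)^{-n}.
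\end{equation}
Our purpose is to give an elementary proof of the following result.

\begin{theorem} \label{main}
Let $\F$ be a coherent sheaf on $X$ of rank $r$ and homological dimension $\leq 1$. Then
$$
\sfZ_X(\F) = \sfM(q)^{r e(X)} \, \sfZ_X\big(\ext^1(\F,\O_X)\big).
$$
\end{theorem}

For torsion free $\F$, this is the main theorem of A.~Gholampour and M.~Kool \cite[Thm.~1.1]{GK2}. Their functional equations for reflexive sheaves and for moduli of stable sheaves are consequences of it \cite[Sect.~2.1]{GK2}.

We obtain Theorem \ref{main} from a local statement with no hypothesis on homological dimension. Let $A = \O_{X,P}$ be the local ring at a closed point. For a finitely generated $A$-module $M$, let $\Quot_A(M,n)$ be the projective variety of submodules of $M$ of colength $n$, and put
$$
\sfZ(M) := \sum_{n=0}^{\infty} e\big(\Quot_A(M,n)\big)\, q^n \ \in\ 1 + q\,\Z[\![q]\!].
$$

\begin{theorem} \label{local}
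Let $E,F$ be free $A$-modules of finite rank. Let $\phi : F^* \to E$ be any homomorphism and let $\phi^* : E^* \to F$ be its transpose. Then
$$
\frac{\sfZ(\coker \phi)}{\sfZ(E)} = \frac{\sfZ(\coker \phi^*)}{\sfZ(F)}.
$$
\end{theorem}

\subsection*{The rank 1 case and earlier proofs}

If $\F$ is the ideal sheaf of a Cohen-Macaulay curve $C \subset X$, then the 0-dimensional quotients of $\ext^1(\F,\O_X)$ are dual to the Pandharipande-Thomas pairs with support $C$. Theorem \ref{main} is then the DT/PT correspondence for a fixed curve, which J.~Stoppa and R.~P.~Thomas \cite{ST} proved by a calculation in Joyce's motivic Hall algebra. Hall algebras also underlie the proofs of the DT/PT correspondence on Calabi-Yau threefolds by Y.~Toda \cite{Tod1} and T.~Bridgeland \cite{Bri}.

Gholampour and Kool adapted the Stoppa-Thomas calculation first to rank 2 reflexive sheaves \cite{GK1} and then to arbitrary rank \cite{GK2}. In the latter paper they pass to an fpqc cover of $X$ and construct an auxiliary curve from a theorem of Bourbaki. By induction on the rank they match quotients of $\ext^1(\F,\O_X)$ with certain stable pairs on that curve. The formula then appears as a limit of virtual Poincar\'e polynomials of Hall algebra elements.

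For slope stable $\F$, S.~Beentjes and A.~Ricolfi \cite{BR} gave another proof. They embed both Quot schemes in moduli spaces of objects of the derived category and integrate a Hall algebra identity, as in Toda's higher rank DT/PT correspondence \cite{Tod2}. The relation with higher rank stable pairs is also studied by J.~Lo \cite{Lo}.

\subsection*{The proof}

In Section \ref{reduction} we show, by standard arguments, that Theorem \ref{local} implies Theorem \ref{main}. To prove Theorem \ref{local} we consider the difference
\begin{equation} \label{defect}
\Delta(\phi) := \frac{\sfZ(\coker \phi)}{\sfZ(E)} - \frac{\sfZ(\coker \phi^*)}{\sfZ(F)}
\end{equation}
and make two observations.
\begin{itemize}
\item Regard $\phi$ as an element of $E \otimes_A F$. A linear form $\psi$ on a finite length quotient of $E \otimes_A F$ is a pairing between $E$ and $F$. Its two kernels $K \subset E$ and $L \subset F$ have the same colength $\ell$, and $\ell \geq 1$ if $\psi(\phi)=1$. To any given order in $q$, the series $\Delta(\phi)$ is the Euler characteristic integral of
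$$
q^{\ell}\big(\sfZ(L)/\sfZ(F) - \sfZ(K)/\sfZ(E)\big)
$$
over the hyperplane $\psi(\phi)=1$ (Section \ref{pairings}).
\item Since $\dim A = 3$, the modules $K$ and $L$ are, up to free summands, again the cokernels of a matrix and of its transpose (Section \ref{syzygy}).
\end{itemize}
So if $q^n$ divides $\Delta(\phi)$ for all matrices $\phi$, then so does $q^{n+1}$. The modules $K$ and $L$ have homological dimension 2. This is why we work with all matrices, although Theorem \ref{main} only involves injective ones.

The individual tools are well known. The module $\coker \phi^*$ is the Auslander-Bridger transpose of $\coker \phi$ \cite{AB}. The double count of Section \ref{pairings} is of the kind used for Radon transforms of constructible functions \cite{Sch}. Comparing varieties of submodules through maps whose fibres are affine spaces is a technique familiar from the work of P.~Caldero with F.~Chapoton \cite{CC} and with B.~Keller \cite{CK} on cluster algebras. In that subject the analogue of $\sfZ(M)$ is the $F$-polynomial, and Theorem \ref{local} is akin to a formula for its behaviour under Auslander-Reiten translation. J.~Fei \cite[Sect.~2]{Fei} has recently treated that question for Jacobian algebras with Hom-finite cluster category. No result on cluster algebras is used below.

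\bigskip

\noindent \textbf{Notation.} Sheaves are coherent, modules are finitely generated, and points are closed. Varieties may be reducible or empty. We write $\m$ for the maximal ideal of $A$ and $M^* := \Hom_A(M,A)$.

A submodule $N \subset M$ of colength $n$ contains $\m^n M$. Choose any submodule $M' \subset M$ of finite colength contained in all such $N$. Then $\Quot_A(M,n)$ is the closed subvariety of $A$-invariant subspaces in the Grassmannian of codimension $n$ subspaces of $M/M'$. Shrinking $M'$ embeds this Grassmannian in a larger one, so the choice of $M'$ does not matter.

For a constructible function $f$ on a variety $S$, with values in an abelian group, we set $\int_S f \, de := \sum_{\gamma} e(f^{-1}(\gamma))\, \gamma$. Besides additivity and multiplicativity of $e(\cdot)$, we use two facts.
\begin{itemize}
\item For any morphism of varieties $\pi : Y \to S$, the function $s \mapsto e(\pi^{-1}(s))$ is constructible and
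\begin{equation} \label{fubini}
e(Y) = \int_S e\big(\pi^{-1}(s)\big) \, de.
\end{equation}
See \cite{Mac,Joy}. In particular, bijective morphisms preserve $e(\cdot)$.
\item If $\C^*$ acts on a variety $Y$, then $e(Y) = e(Y^{\C^*})$ \cite{BB}.
\end{itemize}

\section{Reduction to local case} \label{reduction}

We need two standard lemmas. The same arguments are used for locally free sheaves in \cite[Sect.~2.2]{GK2}.

\begin{lemma} \label{sum}
For $A$-modules $M_1,M_2$ and sheaves $\G_1,\G_2$ on $X$, we have
$$
\sfZ(M_1 \oplus M_2) = \sfZ(M_1)\, \sfZ(M_2), \qquad \sfZ_X(\G_1 \oplus \G_2) = \sfZ_X(\G_1)\, \sfZ_X(\G_2).
$$
\end{lemma}

\begin{proof}
Let $\C^*$ act on $\Quot_A(M_1 \oplus M_2,n)$ by scaling $M_2$. A fixed submodule containing $(x_1,x_2)$ also contains $(x_1,2x_2)$, hence $(0,x_2)$ and $(x_1,0)$. So taking direct sums is a bijective morphism
$$
\bigsqcup_{n_1+n_2=n} \Quot_A(M_1,n_1) \times \Quot_A(M_2,n_2) \longrightarrow \Quot_A(M_1 \oplus M_2,n)^{\C^*}.
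$$
Now take Euler characteristics. For sheaves, apply the same argument to local sections.
\end{proof}

\begin{lemma} \label{stalks}
Let $\G,\G'$ be sheaves on $X$ with $\sfZ(\G_P) = \sfZ(\G'_P)$ for all $P \in X$. Then $\sfZ_X(\G) = \sfZ_X(\G')$.
\end{lemma}

\begin{proof}
Let $\pi : \Quot_X(\G,n) \to \Sym^n(X)$ be the morphism which sends a quotient to its support, counted with multiplicities \cite[Sect.~6]{Gro}. Consider a cycle $\sum_i n_i P_i$ with distinct $P_i$. A 0-dimensional sheaf is the direct sum of its stalks, so taking the direct sum of quotients is a bijective morphism
$$
\prod_i \Quot_{\O_{X,P_i}}(\G_{P_i},n_i) \longrightarrow \pi^{-1}\Big(\sum_i n_i P_i\Big).
$$
Hence the Euler characteristic of each fibre of $\pi$ is determined by the series $\sfZ(\G_P)$. The lemma follows from \eqref{fubini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{local}]
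Let $P \in X$ and $A = \O_{X,P}$. By hypothesis there is a free resolution
$$
0 \longrightarrow F^* \stackrel{\phi}{\longrightarrow} E \longrightarrow \F_P \longrightarrow 0.
$$
Here $\rk E - \rk F = r$ and $\coker \phi^* \cong \ext^1(\F,\O_X)_P$. Theorem \ref{local} and Lemma \ref{sum} give
$$
\sfZ(\F_P) = \sfZ(A)^r\, \sfZ\big(\ext^1(\F,\O_X)_P\big) = \sfZ\Big(\big(\O_X^{\oplus r} \oplus \ext^1(\F,\O_X)\big)_P\Big).
$$
This holds for every $P$, so Lemmas \ref{stalks} and \ref{sum} yield
$$
\sfZ_X(\F) = \sfZ_X\big(\O_X^{\oplus r} \oplus \ext^1(\F,\O_X)\big) = \sfZ_X(\O_X)^r \, \sfZ_X\big(\ext^1(\F,\O_X)\big).
$$
We conclude by \eqref{cheah}.
\end{proof}

\section{Pairings and Quot schemes} \label{pairings}

In this section we fix $\phi : F^* \to E$ as in Theorem \ref{local} and an integer $n \geq 1$. Under the identifications
$$
\Hom_A(F^*,E) = E \otimes_A F = \Hom_A(E^*,F),
$$
the maps $\phi$ and $\phi^*$ correspond to the same tensor, which we also call $\phi$. Define
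$$
H := \big\{ \psi \in \Hom_\C(E \otimes_A F, \C) \ : \ \psi\big(\m^n (E \otimes_A F)\big) = 0, \ \ \psi(\phi) = 1 \big\}.
$$
This is either empty or a finite-dimensional affine space. Each $\psi \in H$ defines a pairing $(x,y) \mapsto \psi(x \otimes y)$, with kernels
\begin{align*}
K_\psi &:= \{ x \in E \ : \ \psi(x \otimes y) = 0 \text{ for all } y \in F \}, \\
L_\psi &:= \{ y \in F \ : \ \psi(x \otimes y) = 0 \text{ for all } x \in E \}.
\end{align*}
These contain $\m^n E$ and $\m^n F$ respectively, and the induced pairing of the finite-dimensional spaces $E/K_\psi$ and $F/L_\psi$ is perfect. Since $\psi(ax \otimes y) = \psi(x \otimes ay)$ for $a \in A$, both kernels are submodules and the pairing gives an isomorphism of $A$-modules
\begin{equation} \label{perfect}
F/L_\psi \cong \Hom_\C(E/K_\psi,\C).
\end{equation}
Let $\ell(\psi)$ be the common colength of $K_\psi$ and $L_\psi$. As $\psi \neq 0$, we have
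\begin{equation} \label{positive}
\ell(\psi) \geq 1 \quad \text{for all } \psi \in H.
\end{equation}

\begin{proposition} \label{count}
The following identities hold in $\Z[\![q]\!]/(q^{n+1})$, and their integrands are constructible functions on $H$ with values in this ring:
\begin{align*}
\sfZ(E) - \sfZ(\coker \phi) &= \int_H q^{\ell(\psi)}\, \sfZ(K_\psi) \, de, \\
\sfZ(F) - \sfZ(\coker \phi^*) &= \int_H q^{\ell(\psi)}\, \sfZ(L_\psi) \, de.
\end{align*}
\end{proposition}

\begin{proof}
Exchanging $E$ and $F$ preserves $H$ and exchanges the two identities, so it suffices to treat the first. For $0 \leq k \leq n$, consider the closed subvariety
$$
I_k := \big\{ (N,\psi) \ : \ \psi(N \otimes_A F) = 0 \big\} \ \subset\ \Quot_A(E,k) \times H.
$$
We compute $e(I_k)$ by applying \eqref{fubini} to each of the two projections.

\medskip

\noindent \textbf{Step 1:} Fix $N \in \Quot_A(E,k)$. Since $k \leq n$, the module $E/N$ is annihilated by $\m^n$. So the fibre of $I_k$ over $N$ consists of all linear forms on the finite-dimensional space
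$$
(E/N) \otimes_A F = \Hom_A(F^*,E/N)
$$
which take the value 1 on the image of $\phi$ in this space. If that image is non-zero, the fibre is an affine space and has Euler characteristic 1. If it is zero, the fibre is empty. The second case occurs exactly when $\phi(F^*) \subset N$, that is, on the closed subvariety $\Quot_A(\coker \phi,k) \subset \Quot_A(E,k)$. Therefore
$$
e(I_k) = e\big(\Quot_A(E,k)\big) - e\big(\Quot_A(\coker \phi,k)\big).
$$

\noindent \textbf{Step 2:} Fix $\psi \in H$. The fibre of $I_k$ over $\psi$ consists of the submodules $N \subset K_\psi$ of colength $k$ in $E$. It is $\Quot_A(K_\psi,k-\ell(\psi))$ if $k \geq \ell(\psi)$, and it is empty otherwise. In both cases its Euler characteristic is the coefficient of $q^k$ in $q^{\ell(\psi)}\,\sfZ(K_\psi)$. Hence this coefficient is a constructible function of $\psi$ with integral $e(I_k)$.

\medskip

Comparing the two steps for $k = 0, \ldots, n$ proves the proposition.
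\end{proof}

\section{Syzygy calculation} \label{syzygy}

\subsection{Key lemma}

We recall local duality for an $A$-module $T$ of finite length:
\begin{equation} \label{duality}
\Ext^i_A(T,A) = 0 \ \text{ for } i \neq 3, \qquad \Ext^3_A(T,A) \cong \Hom_\C(T,\C).
\end{equation}
Indeed, view $T$ as a sheaf supported at $P$ and trivialize $\omega_X$ near $P$. Serre duality gives $\Ext^i_A(T,A) \cong \Ext^i_X(T,\omega_X) \cong \Hom_\C(H^{3-i}(X,T),\C)$. These isomorphisms are natural in $T$, hence $A$-linear.

\begin{lemma} \label{key}
Let $E,F$ be free $A$-modules, and let $K \subset E$ and $L \subset F$ be submodules of finite colength such that $F/L \cong \Hom_\C(E/K,\C)$ as $A$-modules. Then there exist a homomorphism $\delta$ of free $A$-modules and an integer $c$ such that
$$
\frac{\sfZ(K)}{\sfZ(E)} - \frac{\sfZ(L)}{\sfZ(F)} = \sfZ(A)^{c}\, \Delta(\delta),
$$
where $\Delta$ is defined in \eqref{defect}.
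\end{lemma}

\begin{proof}
As $A$ is a regular local ring of dimension 3, the quotient map from $E_0 := E$ to $E/K$ extends to a free resolution
$$
0 \longrightarrow E_3 \longrightarrow E_2 \stackrel{\delta}{\longrightarrow} E_1 \longrightarrow E_0 \longrightarrow E/K \longrightarrow 0.
$$
Thus $\coker \delta \cong K$. Write $r_i := \rk E_i$. Since $E/K$ has rank 0, we have $r_1 - r_0 = r_2 - r_3$, and we call this integer $c$. By \eqref{duality}, the dual complex is a free resolution
$$
0 \longrightarrow E_0^* \longrightarrow E_1^* \stackrel{\delta^*}{\longrightarrow} E_2^* \longrightarrow E_3^* \longrightarrow F/L \longrightarrow 0.
$$
So $\coker \delta^*$ and $L$ are the kernels of surjections onto $F/L$ from the free modules $E_3^*$ and $F$. By Schanuel's lemma,
$$
\coker \delta^* \oplus F \cong L \oplus E_3^*.
$$
Lemma \ref{sum} now gives
$$
\frac{\sfZ(K)}{\sfZ(E)} - \frac{\sfZ(L)}{\sfZ(F)}
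= \frac{\sfZ(\coker \delta)}{\sfZ(A)^{r_0}} - \frac{\sfZ(\coker \delta^*)}{\sfZ(A)^{r_3}}
= \sfZ(A)^c \left( \frac{\sfZ(\coker \delta)}{\sfZ(E_1)} - \frac{\sfZ(\coker \delta^*)}{\sfZ(E_2^*)} \right),
$$
and the last bracket is $\Delta(\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{local}]
We show by induction on $n \geq 1$ that $q^n$ divides $\Delta(\phi)$ for \emph{every} homomorphism $\phi$ between free $A$-modules of finite rank. For $n=1$ this holds because every series $\sfZ(M)$ has constant term 1.

Assume the statement for $n$. Take any $\phi : F^* \to E$, and let $H$ be the space attached to $\phi$ and $n$ in Section \ref{pairings}. Divide the two identities of Proposition \ref{count} by the units $\sfZ(E)$ and $\sfZ(F)$ respectively, and subtract. The result is
$$
\Delta(\phi) \equiv - \int_H q^{\ell(\psi)} \left( \frac{\sfZ(K_\psi)}{\sfZ(E)} - \frac{\sfZ(L_\psi)}{\sfZ(F)} \right) de \pmod{q^{n+1}}.
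$$
Fix $\psi \in H$. By \eqref{perfect}, Lemma \ref{key} applies to $K_\psi$ and $L_\psi$, so the bracket is divisible by $q^n$ by the induction hypothesis. Moreover $\ell(\psi) \geq 1$ by \eqref{positive}. Hence the integrand vanishes modulo $q^{n+1}$ at every point of $H$, and $q^{n+1}$ divides $\Delta(\phi)$.

It follows that $\Delta(\phi) = 0$ for all $\phi$. This proves Theorem \ref{local}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The dimension of $A$ enters the proof of Theorem \ref{local} only through Lemma \ref{key}, and the theorem fails on a smooth surface. There, for local coordinates $x,y$, the matrix $\phi = (x \ \ y)$ has $\coker \phi \cong \C$ and $\coker \phi^* \cong \m$, so the theorem would say $\sfZ(\m) = (1+q)\,\sfZ(A)$. But on a surface $\sfZ(A)$ is the generating function of partitions and $\sfZ(\m) = (\sfZ(A)-1)/q$. The coefficients of $q^4$ on the two sides are therefore $7$ and $8$.
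\end{remark}

\end{document}
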